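\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\de}{\textnormal{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\vol}{\textnormal{vol}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\kosz}{\mathcal{K}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\sing}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Black Hole Singularities are Quasi-Regularizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Kerr-Newman spacetime has an analytic extension whose metric is degenerate and quasi-regular, hence semi-regular, at the singularity. Stoica proved this for the Schwarzschild solution and left the charged and rotating cases open. Our extension continues all the causal geodesics which arrive at a prescribed countable set of singular points, and this set may be dense. The rotational symmetry can be preserved only in the Schwarzschild case. A smooth quasi-regular extension exists for every strongly causal spacetime with an incomplete causal geodesic. For the Schwarzschild solution we also find the limits of such constructions. The sets of values of $t$ at which an analytic extension can give endpoints to infalling curves are exactly the countable sets. In any smooth extension almost every infalling geodesic has no endpoint, while in a suitable continuous extension all of them have one.
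\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In Boyer-Lindquist coordinates, with $z=\cos\theta$, the Kerr-Newman metric of mass $m>0$, rotation parameter $a$ and charge $q$ is
\begin{equation}
\label{eq_kn}
\begin{split}
g={}&-\frac{\Delta}{\Sigma}\big(\de t-a(1-z^2)\de\phi\big)^2
+\frac{1-z^2}{\Sigma}\big(a\,\de t-(r^2+a^2)\de\phi\big)^2\\
&+\Sigma\Big(\frac{\de r^2}{\Delta}+\frac{\de z^2}{1-z^2}\Big),
\end{split}
\end{equation}
where
\begin{equation}
\Sigma=r^2+a^2z^2,\qquad \Delta=r^2-2mr+a^2+q^2 .
\end{equation}
It includes the solutions of Kerr ($q=0$), Reissner-Nordstr\"om ($a=0$) and Schwarzschild ($a=q=0$). The curvature is singular at $\Sigma=0$.

Sbierski proved that the Schwarzschild singularity cannot be crossed by a continuous non-degenerate metric \cite{Sbi}. Degenerate metrics behave differently. Stoica introduced the \textit{semi-regular} metrics, whose curvature $R_{abcd}$ stays smooth where they degenerate \cite{StoGeom}. He showed in \cite{StoSchw} that the substitution
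\begin{equation}
\label{eq_stoica}
r=\tau^2,\qquad t=\xi\tau^4
\end{equation}
makes the Schwarzschild metric analytic and semi-regular at $\tau=0$. This extension also has the stronger property of being \textit{quasi-regular} \cite{StoEin}.

The result has two limitations. The first is that it covers a single solution. Similar coordinates were proposed for the other black holes in \cite{StoRN,StoKN}. Whether these black holes can be made quasi-regular, or even semi-regular, was posed as an open problem in \cite{StoEin,StoRev}, and we know of no later solution. The second is that the whole hypersurface $\tau=0$ lies over $t=0$. A geodesic which reaches $r=0$ at any other value of $t$ escapes to $\xi=\pm\infty$, and is not continued.

We address both. In \S\ref{s_kn} we construct analytic quasi-regular extensions for all $m>0$, $a$ and $q$, through which a dense set of the causal geodesics that reach the singularity continue analytically. In \S\ref{s_sym} we show that the rotational symmetry has to be broken unless $a=q=0$. In \S\ref{s_general} we obtain smooth extensions of general singular spacetimes. In \S\ref{s_limits} we prove that, for the Schwarzschild solution, our passage from one value of $t$ to countably many is the best possible among all analytic extensions.

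\section{Criteria for quasi-regular extensions}
\label{s_criteria}

Manifolds are Hausdorff, second countable and without boundary. A \textit{metric} is a symmetric $(0,2)$-tensor field, possibly degenerate. An \textit{extension} of a spacetime $(M,g)$ is a connected manifold containing $M$ as an open submanifold, together with a metric which restricts to $g$. It is called analytic, smooth or continuous according to the regularity of this metric.

Let $\kosz(X,Y,Z)$ be the right hand side of the Koszul formula, which equals $g(\nabla_XY,Z)$ where $g$ is non-degenerate. At each point, the covectors of the form $v^\flat=g(v,\cdot)$ carry the inner product $\langle v^\flat,w^\flat\rangle=g(v,w)$. Following \cite{StoGeom,StoEin}, a smooth metric is \textit{semi-regular} if, for all smooth local vector fields, $\kosz(X,Y,\cdot)$ has this form at every point and the function
\begin{equation}
\label{eq_contraction}
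\langle\kosz(X,Y,\cdot),\kosz(Z,T,\cdot)\rangle
\end{equation}
is smooth. It is \textit{quasi-regular} if, in addition, it is non-degenerate on a dense set and the Kulkarni-Nomizu products $\Ric\circ g$ and $R\,g\circ g$ extend smoothly from that set.

In coordinates $(\tau,\xi_1,\xi_2,\xi_3)$, with $\Gamma_{abc}=\kosz(\partial_a,\partial_b,\partial_c)$, we write
\[
\Pi_{abcd}=g(\nabla_a\partial_b,\nabla_c\partial_d)=g^{st}\Gamma_{abs}\Gamma_{cdt}.
\]

\begin{lemma}
\label{lem_criterion}
Let $g$ be smooth, and non-degenerate for $\tau\neq0$. Suppose that $g$ and its first derivatives vanish at $\tau=0$, that the $\Pi_{abcd}$ extend smoothly with value $0$ there, and that $\Ric\circ g$ and $R\,g\circ g$ extend smoothly. Then $g$ is quasi-regular.
\end{lemma}
\begin{proof}
For $\tau\ne0$ we have $\nabla_XY=X^aY^b\nabla_a\partial_b+X(Y^b)\partial_b$. So \eqref{eq_contraction} is a combination of $\Pi_{abcd}$, $\Gamma_{abc}$ and $g_{ab}$ with smooth coefficients, and it extends smoothly by $0$. At $\tau=0$ we have $\kosz(X,Y,\cdot)=0$, so \eqref{eq_contraction} is defined there and has the same value $0$.
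\end{proof}

For integers $k_1,k_2,k_3$, put
\[
\alpha_0=\frac{\de\tau}{\tau},\qquad \alpha_i=\de\xi_i+k_i\xi_i\alpha_0,\qquad\text{so that}\quad \de(\tau^{k_i}\xi_i)=\tau^{k_i}\alpha_i .
\]
Such logarithmic coframes are standard in Melrose's b-geometry \cite{Mel}. Let $\ord_j$ denote the functions which are $\tau^j$ times an analytic function, and also the tensors with such components.

\begin{lemma}
\label{lem_power}
Let $g=\tau^w\sum h_{ab}\alpha_a\alpha_b$, where the matrices $h$ and $\tau^dh^{-1}$ are analytic and $d\geq0$. If $w-d\geq5$ and $w-3d\geq2$, then $g$ is analytic and quasi-regular.
\end{lemma}
\begin{proof}
For $\tau\neq0$ use the coordinates $x_0=\ln|\tau|$ and $\xi_i$. Their differentials are related to the $\alpha_a$ by a polynomial matrix of determinant $1$, so in these coordinates $g\in\ord_w$ and $g^{-1}\in\ord_{-w-d}$. The derivatives $\partial_0=\tau\partial_\tau$ and $\partial_i$ preserve each $\ord_j$. Therefore
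\[
\Gamma_{abc}\in\ord_w,\quad \Pi_{abcd},\,R_{abcd}\in\ord_{w-d},\quad \Ric\in\ord_{-2d},\quad R\in\ord_{-w-3d},
\]
and both Kulkarni-Nomizu products belong to $\ord_{w-3d}$.

We return to the coordinate $\tau$ by
\[
\partial_\tau=\tau^{-1}\partial_0,\qquad \nabla_\tau\partial_i=\tau^{-1}\nabla_0\partial_i,\qquad \nabla_\tau\partial_\tau=\tau^{-2}(\nabla_0\partial_0-\partial_0).
\]
This gives $g_{ab}\in\ord_{w-2}\subset\ord_3$ and $\Pi_{abcd}\in\ord_{w-d-4}\subset\ord_1$. By antisymmetry, a non-zero component of a Kulkarni-Nomizu product has at most two indices $\tau$, so it belongs to $\ord_{w-3d-2}\subset\ord_0$. Lemma \ref{lem_criterion} applies.
\end{proof}

We will attach many charts at once, as in the classical construction of the Pr\"ufer surface.

\begin{lemma}
\label{lem_glue}
Let the spacetime $M$ be an open subset of a Hausdorff space $\overline M$. Let $(U_j)$ be a non-empty countable family of connected manifolds, each with a coordinate $\tau$ and a non-empty hypersurface $Z_j=\{\tau=0\}$. Let $\beta_j:U_j\to\overline M$ be continuous maps such that:
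\begin{enumerate}
\item $\beta_j$ maps each of $\{\tau>0\}$ and $\{\tau<0\}$ diffeomorphically onto an open subset of $M$, and maps $Z_j$ into $\overline M\setminus M$;
\item $\beta_j^*g$ extends to a quasi-regular metric on $U_j$;
\item for $i\ne j$, either $\beta_i(Z_i)\cap\beta_j(Z_j)$ or $\beta_i(U_i)\cap\beta_j(U_j)\cap M$ is empty.
\end{enumerate}
Take two copies $M^+=M$ and $M^-$ of $M$, and glue $\{\pm\tau>0\}\subset U_j$ to $M^\pm$ by $\beta_j$. The result $M'$ is a quasi-regular extension of $M$, analytic if the data are analytic. The $\beta_j$ and the identity maps of $M^\pm$ define a continuous map $\beta:M'\to\overline M$.
\end{lemma}
\begin{proof}
The sets $M^\pm$ and $U_j$ form a countable open cover of the connected space $M'$. The metrics, and the maps to $\overline M$, agree on the overlaps. It remains to check the Hausdorff property. Points with different images under $\beta$ can be separated. Two distinct points with the same image lie in $M^+$ and $M^-$, or in the same $U_j$, or in $Z_i$ and $Z_j$ with $i\neq j$. The first two cases are clear, and in the last one $U_i$ and $U_j$ are disjoint by (3).
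\end{proof}

We say that a geodesic of $M$ \textit{passes through} the singularity of such an extension if its final part is the half $\tau>0$ of a smooth curve parametrized by $\tau$ in some $U_j$, and the half $\tau<0$ is, up to parametrization, a geodesic of the same causal type. It passes \textit{analytically} if this curve is analytic.

\section{Quasi-regular extension of the Kerr-Newman spacetime}
\label{s_kn}

Let $M$ be the usual maximal analytic spacetime with the metric \eqref{eq_kn} \cite{Car,HE}. Adding the locus $\Sigma=0$ to each Boyer-Lindquist block adjacent to it, we obtain a Hausdorff space $\overline M=M\cup\sing$. Each component of $\sing$ is $\R\times S^2$ if $a=0$, and $\R\times S^1$ if $a\neq0$. A geodesic \textit{reaches the singularity} if $\Sigma\to0$ at an end of its parameter interval.

\begin{theorem}
\label{thm_kn}
Every causal geodesic which reaches the singularity converges to a point of $\sing$, its \textit{impact point}. For every non-empty countable set $A\subset\sing$, the spacetime $M$ has an analytic quasi-regular extension through whose singularity all causal geodesics with impact point in $A$ pass analytically. Those with impact point outside $A$ acquire no endpoint there.
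\end{theorem}
\begin{proof}
\textit{The charts.} Fix $p\in A$, with coordinates $t_p,\phi_p$. If $a=0$, we first rotate the sphere so that $z=0$ at $p$. Put
\[
\chi=\phi-\phi_p,\qquad \psi=t-t_p-a\chi .
\]
The first two terms of \eqref{eq_kn} become
\begin{equation}
\label{eq_block}
-\frac\Delta\Sigma(\de\psi+az^2\de\chi)^2+\frac{1-z^2}{\Sigma}(a\,\de\psi-r^2\de\chi)^2 .
\end{equation}
Let $H=(2mr-q^2)/\Sigma$. Substituting $\Delta=r^2+a^2-H\Sigma$, we can rewrite \eqref{eq_block} as
\begin{equation}
\label{eq_block_H}
-\de\psi^2-2a\,\de\psi\,\de\chi+(r^2-a^2z^2-r^2z^2)\de\chi^2+H(\de\psi+az^2\de\chi)^2 .
\end{equation}
We define $\beta_p$ by
\begin{equation}
\label{eq_chart}
r=\tau^2,\qquad \psi=\tau^k\xi_1,\qquad \chi=\tau^l\xi_2,\qquad z=\tau^l\xi_3,
\end{equation}
with the weights
\begin{equation}
\label{eq_weights}
(k,l)=\begin{cases}
(6,2)&\text{if } q\neq0,\\
(5,2)&\text{if } q=0,\ a\neq0,\\
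(4,1)&\text{if } q=a=0.
\end{cases}
\end{equation}
Its domain $U_p\subset\R^4$ is given by $r<r_0$, $|\chi|<\pi$, $|z|<1$, where $r_0$ is such that $\Delta\ne0$ for $0<|r|<r_0$. It contains the whole hyperplane $\tau=0$, which is mapped to $p$.

When $l=2$ we have $\Sigma=\tau^4S$, where $S=1+a^2\xi_3^2$ never vanishes. The last term of \eqref{eq_kn} is then $\tau^8\mathcal T$, with
\[
\mathcal T=S\Big(\frac{4\alpha_0^2}{\Delta}+\frac{\alpha_3^2}{1-z^2}\Big).
\]
Since $\Delta(0)=a^2+q^2>0$ in these cases, $\mathcal T$ is a non-degenerate form in $\alpha_0,\alpha_3$ with analytic coefficients.

If $q\ne0$, equation \eqref{eq_block} gives
\begin{equation}
\label{eq_charged}
g=\tau^8\Big[-\frac\Delta S(\alpha_1+a\xi_3^2\alpha_2)^2+\frac{1-z^2}{S}(a\alpha_1-\alpha_2)^2+\mathcal T\Big].
\end{equation}
The two linear forms in $\alpha_1,\alpha_2$ have determinant $-S\neq0$. Lemma \ref{lem_power} applies with $(w,d)=(8,0)$.

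If $q=0$ and $a\ne0$, equation \eqref{eq_block_H} gives
\begin{equation}
\label{eq_kerr}
g=\tau^7\big[-2a\alpha_1\alpha_2+\tau\mathcal U+\tau\mathcal T\big],
\end{equation}
where
\[
\mathcal U=-\tau^2\alpha_1^2+(1-a^2\xi_3^2-z^2)\alpha_2^2+\frac{2m}{S}(\alpha_1+a\tau\xi_3^2\alpha_2)^2 .
\]
The block $-2a\alpha_1\alpha_2+\tau\mathcal U$ has determinant $-a^2$ at $\tau=0$, and it is invertible for $\tau\ne0$ because $g$ is. The inverse of the block $\tau\mathcal T$ has a simple pole. Lemma \ref{lem_power} applies with $(w,d)=(7,1)$.

If $a=q=0$, we get
\begin{equation}
\label{eq_schw}
g=\tau^6\Big[-\frac{4\alpha_0^2}{2m-\tau^2}+(2m-\tau^2)\alpha_1^2+(1-z^2)\alpha_2^2+\frac{\alpha_3^2}{1-z^2}\Big],
\end{equation}
and Lemma \ref{lem_power} applies with $(w,d)=(6,0)$.

When $a\ne0$, the point $p$ can also be approached from $r<0$, so we add a second chart, with $r=-\tau^2$. This amounts to replacing $m$ by $-m$, which does not affect the arguments above. The images of the two charts are disjoint in $M$. Lemma \ref{lem_glue}, applied to the charts of all the points of $A$, gives an analytic quasi-regular extension.

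\textit{The geodesics.} Consider a causal geodesic which reaches the singularity. Let $s$ be an affine parameter with $g(\dot\gamma,\dot\gamma)=-\mu$, $\mu\in\{0,1\}$. Let $E$, $L$, $Q$ be its energy, angular momentum and Carter constant. Put $J=L-aE$, $P=Er^2-aJ$ and $\de\lambda=\de s/\Sigma$. Carter's equations \cite{Car} are
\begin{align}
(\de r/\de\lambda)^2&=V(r):=P^2-\Delta(\mu r^2+J^2+Q),\label{eq_r}\\
(\de z/\de\lambda)^2&=(1-z^2)\big(Q+a^2z^2(E^2-\mu)\big)-L^2z^2,\label{eq_z}
\end{align}
together with $\de^2r/\de\lambda^2=V'(r)/2$. Since $r\to0$, we have
\begin{equation}
\label{eq_V0}
0\le V(0)=-q^2J^2-(a^2+q^2)Q .
\end{equation}

We first recall why the geodesic can be taken equatorial, with $Q=qJ=0$ (cf.\ \cite{Car}). If $a=0$, a rotation makes $z\equiv0$. Then $Q=0$, and \eqref{eq_V0} gives $qJ=0$. If $a\neq0$, then $z\to0$, so $Q\ge0$ by \eqref{eq_z}, and \eqref{eq_V0} gives $Q=qJ=0$. There are now two possibilities.
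\begin{itemize}
\item If $J\ne0$, then $\de^2r/\de\lambda^2\to mJ^2>0$ while $r\to0$, so $\lambda$ stays bounded. By \eqref{eq_z}, $|\de z/\de\lambda|\le C|z|$, and Gronwall's inequality gives $z\equiv0$.
\item If $J=0$, the right hand side of \eqref{eq_z} is $-a^2z^2(E^2z^2+\mu(1-z^2))$. We cannot have $E=\mu=0$, because all the momenta would vanish. So again $z\equiv0$.
\end{itemize}

On the equator, Carter's remaining equations are $\dot t-a\dot\phi=P/\Delta$ and $r^2\dot\phi=J+aP/\Delta$. Hence
\begin{equation}
\label{eq_psi_chi}
\frac{\de\psi}{\de r}=\pm\frac{r^2P}{\Delta\sqrt V},\qquad
\frac{\de\chi}{\de r}=\pm\frac{J(r^2-2mr+q^2)+aEr^2}{\Delta\sqrt V}.
\end{equation}
If $J\neq0$, then $q=0$ and $V=2mJ^2r+O(r^2)$, so $r>0$. If $J=0$, then $V=r^2(E^2r^2-\mu\Delta)$, so $\mu=1$ is possible only when $a=q=0$. In each case, with $|r|=\tau^2$, the function $\sqrt V$ is a power of $\tau$ times a non-vanishing analytic function. Substituting in \eqref{eq_psi_chi}, we find that $\psi$ and $\chi$ are analytic in $\tau$ at $0$. In particular the impact point exists. When $\psi$ and $\chi$ are centered at it, their orders are as follows.
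\[
\begin{array}{l|l|c|c|c}
\text{geodesic}&\text{spacetime}&\sqrt V&\psi&\chi\\ \hline
J\ne0&q=0,\ a\ne0&\tau&\ord_5&\ord_3\\
J\neq0&a=q=0&\tau&\ord_7&\ord_1\\
J=0,\ \mu=1&a=q=0&\tau^3&\ord_5&0\\
J=0,\ \mu=0&a=q=0&\tau^4&\ord_4&0\\
J=0,\ \mu=0&a^2+q^2>0&\tau^4&\ord_6&\ord_2
\end{array}
\]
Comparing with \eqref{eq_weights}, we always have $\psi\in\ord_k$ and $\chi,z\in\ord_l$. For $a=0$, the last condition does not depend on the choice of analytic coordinates on the sphere centered at the impact point, so the rotation made above is harmless.

Thus, if the impact point $p$ is in $A$, the geodesic is the half $\tau>0$ of an analytic curve $(\tau,\xi(\tau))$ in a chart at $p$. Written in the parameter $\tau$, the geodesic equation and the normalization of the tangent vector are identities between meromorphic functions. They therefore hold for $\tau<0$ too. Conversely, if the geodesic has an endpoint in the extension, $\beta$ maps this endpoint to the impact point, which must then belong to $A$.
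\end{proof}

\begin{corollary}
The Reissner-Nordstr\"om, Kerr and Kerr-Newman singularities can be made analytic and quasi-regular. The extension can be chosen so that a dense set of the causal geodesics reaching the singularity pass through it.
\end{corollary}
\begin{proof}
Take $A$ dense. Time translations and rotations act transitively on each component of $\sing$, so an arbitrarily small one moves any given impact point into $A$.
\end{proof}

\begin{remark}
In the chart \eqref{eq_chart}, the electromagnetic potential is
\[
-\frac{qr}{\Sigma}\big(\de t-a(1-z^2)\de\phi\big)=-\frac{q\tau^4}{S}(\alpha_1+a\xi_3^2\alpha_2).
\]
It is analytic, and so is the electromagnetic field.
\end{remark}

\begin{remark}
The rescaling of $z$ matters. In \cite{StoKN}, $r$ is a power of a new coordinate $\rho$, the coordinates $t,\phi$ are rescaled by powers of $\rho$, and $\theta$ is kept. One metric coefficient is then a power of $\rho$ times $H-1$. For $a\ne0$ this is not smooth at $\rho=z=0$, because $\Sigma$ does not divide any power of $\rho$ in the ring of formal power series. For this reason we have not used the analyticity statement of \cite{StoKN}.
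\end{remark}

\section{Extensions with rotational symmetry}
\label{s_sym}

For the Schwarzschild solution, the rotational symmetry can be kept by using translates of Stoica's chart \eqref{eq_stoica}. We call the coordinate $t$ of an impact point on the future singularity the \textit{impact time}.

\begin{theorem}
\label{thm_schw}
For every non-empty countable set $B\subset\R$, the Schwarzschild spacetime has a spherically symmetric, analytic, quasi-regular extension through whose singularity all causal geodesics with impact time in $B$ pass analytically. No curve with impact time outside $B$ acquires a future endpoint.
\end{theorem}
\begin{proof}
For $b\in B$, put $r=\tau^2$ and $t=b+\tau^4\xi$, and leave the sphere unchanged. This chart is quasi-regular by \cite{StoSchw,StoEin}. Here is a direct check. The metric is $g_2+r^2\sigma$, where $\sigma$ is the metric of the unit sphere and $g_2$ consists of the first two terms of \eqref{eq_schw}. Its components are in $\ord_4$. With $a,b$ on the base and $i,j$ on the sphere,
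\[
\nabla_a\partial_i=r^{-1}(\partial_ar)\partial_i,\qquad \nabla_i\partial_j=\nabla^\sigma_i\partial_j-\sigma_{ij}\,r\nabla r .
\]
The proof of Lemma \ref{lem_power}, applied to $g_2$ with $(w,d)=(6,0)$, gives $\Pi_{abcd}\in\ord_2$ and $\de r(\nabla_a\partial_b)\in\ord_0$. The other components of $\Pi$ are analytic combinations of
\[
r\,\de r(\nabla_a\partial_b),\qquad \partial_ar\,\partial_br,\qquad r\,\partial_ar,\qquad r^2,\qquad r^2g(\nabla r,\nabla r)=r^2-2mr,
\]
all of which are in $\ord_2$. Since $\Ric=0$, Lemma \ref{lem_criterion} applies.

The hypersurfaces $\tau=0$ are mapped to the disjoint spheres $\{b\}\times S^2$, so we can use Lemma \ref{lem_glue}. The geodesics pass by the table in the proof of Theorem \ref{thm_kn}. The last assertion follows from the continuity of $\beta$.
\end{proof}

No other member of the family allows this. By the rotational Killing fields we mean the three generators of $SO(3)$ if $a=0$, and $\partial_\phi$ if $a\ne0$.

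\begin{theorem}
\label{thm_sym}
Suppose that a semi-regular extension of $M$ contains the limit $o$ of a sequence of points of $M$ along which $\Sigma\to0$. If the rotational Killing fields extend smoothly to a neighborhood of $o$, then $a=q=0$.
\end{theorem}
\begin{proof}
A Killing field $X$ satisfies $\kosz(X,X,\cdot)=-\frac12\de\big(g(X,X)\big)$.

Let $a=0$, and let $X_1,X_2,X_3$ be the extended generators. The form $\eta=\sum_i\kosz(X_i,X_i,\cdot)$ and the functions $\sum_ig(X_i,X_i)$ and $\langle\eta,\eta\rangle$ are smooth near $o$. On $M$ they equal $-2r\,\de r$, $2r^2$ and $4\Delta$. Hence $r=(r^2+q^2-\Delta)/2m$ is the restriction of a smooth function near $o$. By continuity, $\eta=0$ at $o$, so $\langle\eta,\eta\rangle=0$ there. Continuity also gives $\langle\eta,\eta\rangle=4q^2$ at $o$. Therefore $q=0$.

Let $a\ne0$, and $X=\partial_\phi$. We have
\[
N:=g(X,X)=(1-z^2)(r^2+a^2)+a^2(1-z^2)^2H .
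\]
If $q\ne0$, then $N\to-\infty$ at $o$, which is impossible. If $q=0$, then $zH$ is bounded and
\[
a^2(\partial_rH)^2+(\partial_zH)^2=4m^2a^2/\Sigma^2 .
\]
So $(\partial_rN)^2+(\partial_zN)^2\to\infty$, and
\[
\langle\kosz(X,X,\cdot),\kosz(X,X,\cdot)\rangle=\frac{\Delta(\partial_rN)^2+(1-z^2)(\partial_zN)^2}{4\Sigma}\to\infty .
\]
This contradicts semi-regularity.
\end{proof}

\section{Quasi-regular extension of a general spacetime}
\label{s_general}

If we ask only for smoothness, and for one geodesic to pass, no information about the curvature is needed. Tubes around incomplete curves have been used before, to extend the manifold \cite{SW} and to extend the metric under curvature bounds \cite{Rac}. We let the tube collapse fast enough to dispense with such bounds.

\begin{theorem}
\label{thm_general}
Let $(M,g)$ be a smooth spacetime, and let $\gamma:[0,1)\to M$ be an affinely parametrized geodesic which is injective and proper. Then $M$ has a smooth quasi-regular extension through whose singularity $\gamma$ passes.
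\end{theorem}
\begin{proof}
A tubular neighborhood of $\gamma((0,1))$ has coordinates $(s,y)$, with $y\in\R^3$ and $|y|<2\delta(s)$, in which $\gamma(s)=(s,0)$. Here $\delta$ is positive and continuous. We shrink it so that $(s,y)$ is within distance $1$ of $\gamma(s)$, in some complete Riemannian metric on $M$.

For $0<\tau\le\frac12$, let $B_k(\tau)\ge1$ bound the components of $g$, $\Gamma^c{}_{ab}$, $\Ric\circ g$ and $R\,g\circ g$, and their derivatives up to order $k$, on the disk $s=1-\tau^4$, $|y|\le\delta(s)$. We take $B_k$ locally bounded and increasing in $k$. There is a smooth function $f$, with $0<f(\tau)<\delta(1-\tau^4)$, such that
\begin{equation}
\label{eq_decay}
B_k(\tau)^kf^{(i)}(\tau)\to0\quad\text{as }\tau\to0,\quad\text{for all }i,k.
\end{equation}
Indeed, take a partition of unity $(f_n)$ with $f_n$ supported in $[2^{-n-1},2^{-n+1}]$. Put $f=\sum c_nf_n$, with $c_n>0$ so small that on this support $c_n<\delta$ and $c_nB_n^n|f_n^{(i)}|\le2^{-n}$ for $i\le n$.

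On $U=\{|\tau|<\frac12,\ |\xi|<1\}$, define $\beta$ for $\tau\neq0$ by
\[
s=1-\tau^4,\qquad y=f(|\tau|)\,\xi .
\]
Sending $\tau=0$ to the point at infinity, we get a continuous map to the one-point compactification of $M$. By Lemma \ref{lem_glue}, it is enough to show that $\beta^*g$ is quasi-regular.

Consider a component of $g$, $\Pi$, $\Ric\circ g$ or $R\,g\circ g$ in the coordinates $(\tau,\xi)$, for $\tau>0$. Since
\[
(\nabla_a\partial_b)^\mu=\partial_a\partial_b\beta^\mu+\Gamma^\mu{}_{\nu\rho}\,\partial_a\beta^\nu\,\partial_b\beta^\rho,
\]
it has the form $\mathcal P(\tau,\xi,f,f',f'')$. Here $\mathcal P$ is a polynomial in its arguments and in the components bounded by $B_k$, evaluated at $(1-\tau^4,f\xi)$. Its difference from $\mathcal P(\tau,\xi,0,0,0)$ is
\[
\sum_{i=0}^2f^{(i)}\int_0^1\frac{\partial\mathcal P}{\partial f^{(i)}}(\tau,\xi,vf,vf',vf'')\,\de v .
\]
Each derivative of this expression is bounded by $CB_k^k\max_{i\le k}|f^{(i)}|$ for some $k$, so it tends to $0$ uniformly in $\xi$, by \eqref{eq_decay}. The same holds for $\tau<0$.

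Hence, up to smooth functions vanishing to infinite order at $\tau=0$, the components are those computed with $f=0$, that is, for the map $(\tau,\xi)\mapsto\gamma(1-\tau^4)$. Let $e=g(\dot\gamma,\dot\gamma)$. Since $\gamma$ is a geodesic, these are
\[
g_{\tau\tau}=16e\tau^6,\qquad \Pi_{\tau\tau\tau\tau}=144e\tau^4,
\]
and all the others are zero, the Kulkarni-Nomizu products by antisymmetry. Lemma \ref{lem_criterion} applies.
\end{proof}

\begin{corollary}
Every strongly causal spacetime with an incomplete causal geodesic has a smooth quasi-regular extension through whose singularity this geodesic passes.
\end{corollary}
\begin{proof}
In a strongly causal spacetime, an inextendible causal ray is injective and eventually stays outside each compact set (\cite{HE}, \S6.4).
\end{proof}

\section{Limits on the extensions of the Schwarzschild spacetime}
\label{s_limits}

In this section we assume neither semi-regularity nor symmetry. Let $M_0$ be the black hole region $0<r<2m$ of the Schwarzschild spacetime, with
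\begin{equation}
\label{eq_interior}
g=-F^{-1}\de r^2+F\,\de t^2+r^2\sigma,\qquad F=\frac{2m}{r}-1 .
\end{equation}
Any extension of the Schwarzschild spacetime is also one of $M_0$. An \textit{infalling curve} is a future inextendible causal curve in $M_0$. Along it, $t$ and the angular position $\omega$ satisfy $|\de t|\le|\de r|/F$ and $|\de\omega|\le|\de r|/(r\sqrt F)$. So $r$ decreases to $0$, and the curve has an impact point. Endpoints will always be future endpoints.

We use the following standard fact of tame geometry \cite{DM,YC}.
\begin{quote}
(T) For a globally subanalytic family of subsets of a fixed bounded cube, in particular for a semialgebraic one, there is a number $n$ with the following property. Each member has at most $n$ connected components, and any two points of a component are joined within it by a path of length at most $n$.
\end{quote}
Hardt's triviality theorem gives the bound on the components and a definable family of connecting arcs, and the Cauchy-Crofton formula bounds their lengths.

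In a smooth extension, let $W=[0,1]^4$ be a closed cube contained in a chart. Let $u=R_{abcd}R^{abcd}$, defined where $\det g\neq0$. We have
\begin{equation}
\label{eq_u}
u=\frac{P_0}{(\det g)^6},\qquad \de u=\frac{P_1}{(\det g)^7},
\end{equation}
where $P_0,P_1$ are universal polynomials in the derivatives of $g$ of order at most $3$. On $M_0$, $u=48m^2/r^6$. We write $u_\eps=48m^2/\eps^6$.

The next lemma uses the divergence of spacelike distances in the direction of $t$, which is also the obstruction in \cite{Sbi}.

\begin{lemma}
\label{lem_path}
Given $W$ and $n$, there is a constant $C$ such that the following holds for small $\eps$. Let $c$ be a path of Euclidean length $\ell<\infty$ in $W\cap\{\det g\ne0\}$, starting at a point of $M_0$ with $r=\eps$. Suppose that the total variation of $u$ along $c$ is at most $n$. Then $c$ stays in $M_0$, and $t$ varies along it by at most $C(\eps^{1/2}\ell+\eps^8)$.
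\end{lemma}
\begin{proof}
Parametrize $c$ by Euclidean length. As long as $c$ is in $M_0$, we have $\eps/2\le r\le2\eps$, and the total variation of $r$ is at most $C\eps^7$. Since $g$ is bounded on $W$, \eqref{eq_interior} gives $F\dot t^2\le C+\dot r^2/F$. Hence
\[
|\dot t|\le C\big(\eps^{1/2}+\eps|\dot r|\big),
\]
and integration gives the stated bound. Up to a first exit time from $M_0$, the path would thus remain in a compact subset of $M_0$. Such a subset is closed in the extension, so there is no exit time.
\end{proof}

\begin{theorem}
\label{thm_countable}
In any analytic extension of $M_0$, the impact times of the infalling curves which have an endpoint form a countable set.
\end{theorem}
\begin{proof}
Take $W$ in an analytic chart. By \eqref{eq_u}, the sets
\[
\{x\in W:\ \det g\ne0,\ u=u_\eps\},\qquad 0<\eps<1,
\]
form a globally subanalytic family. Let $n$ be given by (T). By Lemma \ref{lem_path}, for small $\eps$ the values of $t$ on $W\cap M_0\cap\{r=\eps\}$ are covered by $n$ intervals of length $C\eps^{1/2}$.

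Suppose that $n+1$ infalling curves with distinct impact times end in the interior of $W$. For small $\eps$ their points with $r=\eps$ lie in $W$, and the values of $t$ at these points are separated by a fixed positive amount. This is a contradiction. So each cube accounts for finitely many impact times, and the interiors of countably many cubes cover the extension.
\end{proof}

Together with Theorem \ref{thm_schw}, this gives a complete characterization.

\begin{corollary}
For a non-empty set $B\subset\R$, the following are equivalent:
\begin{enumerate}
\item $B$ is countable;
\item $B$ is the set of impact times of the infalling curves with an endpoint in some analytic extension of the Schwarzschild spacetime;
\item the same holds for some spherically symmetric, analytic, quasi-regular extension.\qed
\end{enumerate}
\end{corollary}

For smooth metrics, the level sets of $u$ need not be tame. We approximate the metric by polynomials, as in Yomdin's quantitative Sard theorem \cite{Yom}. The approximation gives no control of $u$ where $\det g$ is very small, but this region has small volume.

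\begin{theorem}
\label{thm_smooth}
In any smooth extension of $M_0$, almost every infalling timelike geodesic and almost every infalling null geodesic has no endpoint.
\end{theorem}

Here ``almost every'' refers to Lebesgue measure on the initial data at $r=m$.

\begin{proof}
We first prove that every cube $W$ satisfies
\begin{equation}
\label{eq_volume}
\vol_g\big(W\cap M_0\cap\{r<\eps\}\big)=O(\eps^{13/4}).
\end{equation}
The volume element is $|\det g|^{1/2}\de^4x$, so the part of this set where $|\det g|<r^8$ has volume at most $\eps^4$. To treat the rest, put
\[
G_\eps=\{x\in W\cap M_0:\ r=\eps,\ |\det g|\ge\eps^8\}.
\]
Divide $W$ into $\rho^{-4}$ cubes of side $\rho=1/\lceil\eps^{-1/12}\rceil$. Fix an integer $k$ with $(k-2)/12\geq65$. On a small cube $W'$ with center $x_0$, let $\tilde g$ be the Taylor polynomial of $g$ of degree $k$ at $x_0$, and let $\tilde u$ be its Kretschmann scalar. Then
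\[
\|g-\tilde g\|_{C^3(W')}\le C\rho^{k-2}\le C\eps^{65},
\]
with $C$ independent of $W'$ and $\eps$. Let $\eps$ be small. At a point where $|\det\tilde g|\ge\eps^8/2$, all the convex combinations of $g$ and $\tilde g$ have $|\det|\ge\eps^8/4$. At such points, \eqref{eq_u} and the mean value theorem give
\begin{equation}
\label{eq_approx}
|u-\tilde u|+|\de u-\de\tilde u|\le C\eps^{65}\eps^{-64}=C\eps .
\end{equation}

Consider the set
\[
Y=\Big\{\Big(\frac{x-x_0}{\rho},\,\tilde u(x)-u_\eps\Big):\ x\in W',\ |\det\tilde g|\ge\frac{\eps^8}2,\ |\tilde u-u_\eps|\le1\Big\}\subset[-1,1]^5 .
\]
It belongs to a single semialgebraic family, whose parameters are $\eps$, $\rho$, $x_0$ and the coefficients of $\tilde g$. Let $n$ be given by (T) for this family. By \eqref{eq_approx}, each point of $G_\eps\cap W'$ gives a point of $Y$. If two of them give points in the same component, they are joined in $W'\cap\{|\det\tilde g|\geq\eps^8/2\}$ by a path of length at most $n\rho$, along which $\tilde u$ has total variation at most $n$. By \eqref{eq_approx}, $u$ has total variation at most $n+1$. By Lemma \ref{lem_path}, their values of $t$ differ by at most $C\eps^{1/2}\rho$.

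Summing over the components and the small cubes, we find that $t(G_\eps)$ has measure at most $C\rho^{-3}\eps^{1/2}\le C\eps^{1/4}$. The volume element of \eqref{eq_interior} is $r^2\de r\,\de t\,\de\omega$, so the union of the $G_r$ with $r<\eps$ has volume at most $C\int_0^\eps r^{9/4}\de r$. This proves \eqref{eq_volume}.

Now fix an infalling curve $\gamma$, parametrized by $r$, and a small $r_1>0$. Let $\mathcal E$ be the closed set of isometries $\varphi\in\R\times SO(3)$ such that $\varphi(\gamma(r))\in W$ for all $r<r_1$. For each $r$, the map $\varphi\mapsto\varphi(\gamma(r))$ carries the suitably normalized Haar measure to $\de t\,\de\omega$. So, for $\eps<r_1$, the volume in \eqref{eq_volume} is at least $\eps^3/3$ times the Haar measure of $\mathcal E$. Hence $\mathcal E$ is a null set.

The initial data of the timelike geodesics which stay in $W$ for $r<r_1$ form a closed set, and we have shown that it meets each orbit of $\R\times SO(3)$ in a null set. By Fubini's theorem it is null. The same holds for null geodesics. A countable union over $W$ and $r_1$ contains all the geodesics with an endpoint.
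\end{proof}

Some differentiability is needed in Theorem \ref{thm_smooth}. The next construction is in the spirit of Whitney's function which is not constant on an arc of critical points \cite{Whi}.

\begin{theorem}
\label{thm_continuous}
There is a continuous extension of $M_0$, non-degenerate on a dense set, in which every infalling curve has an endpoint.
\end{theorem}
\begin{proof}
Put $y=\int_0^r\de r/F\in(0,\infty)$. Then $g=F(\de t^2-\de y^2)+r^2\sigma$, and $F\asymp y^{-1/2}$ as $y\to0$. Here $\asymp$ means that the ratio lies between two positive constants. Let $\mathbb H$ be the half-plane $y>0$.

There is a curve $\kappa:\R\to\R^2$ with $|\kappa(t)-\kappa(t')|\asymp|t-t'|^{2/3}$. On an interval this is a generalized von Koch curve \cite{Ass}, and a limit of rescalings gives it on $\R$. It is a quasisymmetric embedding, so by \cite{Tuk} it extends to a quasiconformal homeomorphism $\Psi$ of the plane. After a reflection, $\Psi$ preserves orientation.

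Let $\Theta:\mathbb H\to\Psi(\mathbb H)$ be a Riemann map fixing $\infty$. Let $D$ be the Douady-Earle extension of the boundary values of $\Theta^{-1}\circ\Psi$. It is an analytic quasiconformal diffeomorphism of $\mathbb H$, bi-Lipschitz for the hyperbolic metric \cite{DE}. It is at bounded hyperbolic distance from $\Theta^{-1}\circ\Psi$, since both are quasiconformal with the same boundary values. Put $\Phi=\Theta\circ D$. By Koebe's distortion theorem and the quasisymmetry of $\Psi$, each unit vector $v$ at $(t,y)$ satisfies
\begin{align*}
y\,|\de\Phi(v)|&\asymp\dist\big(\Phi(t,y),\kappa(\R)\big)\asymp\dist\big(\Psi(t,y),\kappa(\R)\big)\\
&\asymp|\kappa(t+y)-\kappa(t)|\asymp y^{2/3}.
\end{align*}
Doing the same for $y<0$, we obtain a homeomorphism $\Phi$ of the plane. It equals $\kappa$ on $y=0$, and elsewhere it is a diffeomorphism with $\|(\de\Phi)^{-1}\|\le C|y|^{1/3}$.

Extend $r$ and $F$ evenly in $y$, and push $g$ forward by $\Phi\times\textnormal{id}$ to $\R^2\times S^2$. The components along $\R^2$ are $O(|y|^{-1/2+2/3})=O(|y|^{1/6})$, and $r^2\to0$ as $y\to0$. So the metric extends continuously by $0$ to $\kappa(\R)\times S^2$. An infalling curve with impact point $(t,\omega)$ ends at $(\kappa(t),\omega)$.
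\end{proof}

\begin{openproblem}
The proof of Theorem \ref{thm_smooth} uses finitely many derivatives of the metric. What is the least number needed? What are the analogues of Theorems \ref{thm_countable} and \ref{thm_smooth} for charged or rotating black holes?
\end{openproblem}

\section{The significance of the quasi-regular extensions}

Charge and rotation do not prevent a black hole singularity from being quasi-regular. By Theorem \ref{thm_kn}, the densitized and the expanded Einstein equations of \cite{StoGeom,StoEin} make sense at the singularity for the whole Kerr-Newman family. Theorem \ref{thm_sym} explains why coordinates which preserve the rotations could not achieve this.

The existence of a quasi-regular extension says little by itself about the strength of a singularity, since Theorem \ref{thm_general} provides one under very weak assumptions. It is more informative to ask which geodesics pass. For the Schwarzschild solution, different sets $B$ in Theorem \ref{thm_schw} give extensions in which different geodesics have endpoints, so the identity of $M$ does not extend even to a homeomorphism between them. By Theorem \ref{thm_countable}, no analytic extension contains them all. This bears on the uniqueness problem raised in \cite{StoSchw}: analyticity, quasi-regularity and spherical symmetry together do not select one extension.

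Finally, it was suggested in \cite{StoSchw} that information can cross a semi-regular singularity. For freely falling test particles in the Schwarzschild black hole, a dense set of trajectories can be continued analytically, but in every smooth extension those which are continued form a set of measure zero.

\end{document}
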